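\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title{A short proof that random groups\\ are not left-orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a one-page, self-contained proof of Orlef's theorem that, at every density and for any number $n\geq 2$ of generators, the probability that a random group maps onto a non-trivial left-orderable group tends to zero. The proof consists of one count of reduced words and one union bound.
\end{abstract}

\section{Introduction}

The setting of this note is Gromov's density model.

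\begin{defin}[cf. {\cite[Section 9.B]{gromov93}}, {\cite[Definition 7]{ollivier05}}]\label{model_def}
Fix $n\geq 2$ and $S=\{a_1,\ldots,a_n\}$. The $2n$ symbols $a_i^{\pm1}$ are called \emph{letters}, and $R_L$ stands for the set of all reduced words with $L$ letters. Given $d\in(0,1)$, draw $N=\lfloor(2n-1)^{dL}\rfloor$ independent, uniformly distributed words from $R_L$, and call the resulting tuple $R$. Then $\langle S|R\rangle$ is a \emph{random group at density $d$ and length $L$}. A property holds \emph{with overwhelming probability} (\emph{w.o.p.}) if, with $n$ and $d$ fixed, its probability converges to $1$ as $L\to\infty$.
\end{defin}

The property we study is defined as follows.

\begin{defin}\label{order_def}
A \emph{left order} on a group is a total order $\leq$ such that $g\leq h$ implies $fg\leq fh$ for all elements $f,g,h$. A group admitting one is \emph{left-orderable}.
\end{defin}

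Our aim is a short proof of a theorem of Orlef.

\begin{thm}[{\cite[Theorem 1.5]{orlef17}}]\label{main_thm}
For every $n\geq2$ and every $d\in(0,1)$, w.o.p.\ the only left-orderable quotient of a random group at density $d$ is the trivial group.
\end{thm}

For $d<\frac12$ a random group is w.o.p.\ infinite (see \cite[Section 9.B]{gromov93}, \cite[Theorem 2]{ollivier04}), so at these densities the group itself is w.o.p.\ not left-orderable.

The only earlier proof known to us is the one in \cite{orlef17}. It is built on the framework of Dahmani, Guirardel and Przytycki \cite{dgp11} and has two stages. The first treats large $n$, using languages of automata. The second reduces to the first by passing to an auxiliary group whose generators are the words of a fixed length $B$. This group maps onto a finite-index subgroup of the given quotient, and that subgroup has to be shown non-trivial. Moreover, unless $B$ divides $L$, the auxiliary relators have to be glued together from pairs of the original ones. The probabilistic statement needed about them is imported from \cite[Section 3]{dgp11}.

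We keep Orlef's strategy, which is to find a relator that would be strictly positive in the quotient. The simplification comes from looking for a relator of the form
\[
s^p\,w_1\cdots w_q,\qquad 1\leq p\leq B,
\]
where $s$ is a strictly positive letter and the $w_i$ are non-negative words of length $B$. The prefix $s^p$ does two jobs. It makes the product strictly positive even if all the $w_i$ are trivial in the quotient, so nothing needs to be known about the subgroup they generate. It also absorbs the remainder of $L$ modulo $B$, so relators are never glued. The relators therefore stay independent, and one estimate covers all $n$ and all $L$. Automata, the auxiliary group and the separate case of large $n$ are not needed, and the proof quotes no outside result.

The other ingredients have appeared before. Cutting relators into blocks, and discarding the fraction $\frac1{2n}$ of blocks that would cancel, comes from \cite[Lemma 3.4]{dgp11}. A positive letter followed by non-negative letters is used in \cite[Lemma 2.9]{dgp11} to exclude the quotient $\mathbb{Z}$. A direct union bound over choices of signs is used for the triangular model in \cite{orlef21}.

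Section 2 records two facts about left orders, and Section 3 contains the proof of Theorem \ref{main_thm}. Appendix A, on which that proof does not depend, shows that the same estimate applies to subexponentially many relators and to cyclically reduced relators.

\section{Left orders}

Consider a group $Q$ with identity $e$ and a left order $\leq$.

\begin{rem}\label{product_rem}
If $g>e$ and $h\geq e$, then $gh\geq g>e$. By induction, $gh_1\cdots h_k>e$ whenever $g>e$ and $h_1,\ldots,h_k\geq e$.
\end{rem}

\begin{rem}\label{sign_rem}
If $g<e$, then left multiplication by $g^{-1}$ gives $e<g^{-1}$. Hence for each $g\in Q$ at least one of $g,g^{-1}$ is $\geq e$, and the inequality is strict if $g\neq e$.
\end{rem}

\section{Random groups with any number of generators}

Let $B\geq1$ be an integer, to be chosen later. Put $M=|R_B|$ and write
\[
L=p+qB,\qquad 1\leq p\leq B,\quad q\geq0.
\]

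\begin{defin}\label{test_def}
For a letter $s$ and a subset $A\subset R_B$ with $|A|\geq M/2$, the \emph{test set} $W(s,A)\subset R_L$ consists of those concatenations $s^pw_1\cdots w_q$, with $w_1,\ldots,w_q\in A$, that are reduced as written.
\end{defin}

There are at most $2n\cdot2^M$ test sets, and they do not depend on the relators. Each of them is large.

\begin{lem}\label{count_lem}
Every test set $W$ satisfies $|W|/|R_L|\geq 1/(4^qM)$.
\end{lem}

\begin{proof}
Start with $s^p$ and append $w_1,\ldots,w_q\in A$ one at a time. The word stays reduced provided that $w_i$ does not begin with the inverse of the letter preceding it. Exactly $M/(2n)\leq M/4$ words of $R_B$ begin with a given letter, so each step leaves at least $M/2-M/4=M/4$ choices. Thus $|W|\geq(M/4)^q$. On the other hand, $|R_L|\leq|R_p|\,|R_B|^q\leq M^{q+1}$.
\end{proof}

The order enters only through the next statement.

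\begin{prop}\label{miss_prop}
If $\langle S|R\rangle$ has a non-trivial left-orderable quotient $Q$, then some test set contains no word from $R$.
\end{prop}

\begin{proof}
Fix a left order on $Q$ and write $\overline{w}$ for the image in $Q$ of a word $w$. Some generator has non-trivial image, so by Remark \ref{sign_rem} there is a letter $s$ with $\overline{s}>e$. Let
\[
A=\{w\in R_B:\overline{w}\geq e\}.
\]
By the same remark $A\cup A^{-1}=R_B$, hence $|A|\geq M/2$. By Remark \ref{product_rem}, and since $p\geq1$, every word in $W(s,A)$ has image $>e$. Every word in $R$ has image $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By Lemma \ref{count_lem}, the $N$ independent relators all miss a given test set with probability at most $(1-1/(4^qM))^N\leq\exp(-N/(4^qM))$. By Proposition \ref{miss_prop} and the union bound over all test sets, the probability that $\langle S|R\rangle$ has a non-trivial left-orderable quotient is at most
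\begin{equation}\label{bound}
2n\cdot2^M\exp\left(-\frac{N}{4^qM}\right).
\end{equation}
Choose $B$, depending only on $n$ and $d$, so that $(2n-1)^{dB}\geq5$. Since $L\geq qB$, we get $N\geq5^q$. As $L\to\infty$, the number $M$ stays fixed and $q\to\infty$, so \eqref{bound} tends to $0$.
\end{proof}

\appendix

\section{Other sets of relators}

The bound \eqref{bound} was obtained for arbitrary $B$ and $N$. Letting $B$ grow with $L$ extends Theorem \ref{main_thm} to certain sets of relators of density zero.

\begin{prop}\label{sparse_prop}
Fix $n\geq2$ and let $R$ consist of $N\geq2(4n)^{2\lceil\sqrt L\rceil}$ independent, uniformly distributed words from $R_L$. Then the probability that $\langle S|R\rangle$ has a non-trivial left-orderable quotient tends to $0$ as $L\to\infty$.
\end{prop}

\begin{proof}
Take $B=\lceil\sqrt L\rceil$. Then $q\leq B$ and $M\leq(2n)^B$, so
\[
N\geq2\cdot4^B(2n)^{2B}\geq2\cdot4^qM^2.
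\]
Since $2n\leq M\leq2^M$, the expression \eqref{bound} is at most $4^M\exp(-2M)$. This tends to $0$, because $4<\exp(2)$ and $M\to\infty$.
\end{proof}

\begin{rem}
Theorem \ref{main_thm} also holds when the relators are drawn uniformly from the cyclically reduced words of length $L$. Write $L-1=p+qB$ with $1\leq p\leq B$, and take a test set $W(s,A)\subset R_{L-1}$ and a letter $t\neq s^{\pm1}$. Append $t$ to the words of $W(s,A)$ that end in $s^{-1}$, and append $s$ to the others. This gives at least $(M/4)^q$ cyclically reduced words of length $L$, out of at most $2nM^{q+1}$. In the proof of Proposition \ref{miss_prop} we may choose $t$ with $\overline{t}\geq e$, and then all these words have image $>e$. Thus \eqref{bound} is replaced by $4n^2\,2^M\exp(-N/(2n\cdot4^qM))$, which tends to $0$ for $B$ as in the proof of Theorem \ref{main_thm}.
\end{rem}

\end{document}
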